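\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The general associative law for the symplectic sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that the symplectic sum is associative up to symplectomorphism in every dimension, for any number of summands, and for hypersurfaces that cross to any depth. The one hypothesis is that certain line bundles on the summands fit together, and we show that it is also necessary if the sum is to be rebracketed freely with the same gluing along the hypersurfaces. The McDuff--Symington rule is the case of three $4$-manifolds meeting in one point. An example with two points shows that the hypothesis cannot be replaced by numerical conditions.

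\section{Introduction}

The symplectic sum of Gompf \cite{G} and McCarthy--Wolfson \cite{MW} joins two symplectic manifolds along a common hypersurface, that is, a closed symplectic submanifold of codimension two. When several sums are made along hypersurfaces that meet, each one alters the hypersurface needed for the next, and the result might depend on the order. McDuff and Symington \cite[Proposition 1.2]{MS} showed that it does not in the following case. Let $X_1,X_2,X_3$ be symplectic $4$-manifolds, each containing symplectic surfaces $S_i,T_i$ that meet positively and transversally in a single point. If $T_i$ and $S_{i+1}$ have the same genus and area for all $i$ mod $3$, and
$$
T_1^2+S_2^2=0,\qquad T_2^2+S_3^2=0,\qquad T_3^2+S_1^2=-2,
$$
then there is a symplectomorphism
\begin{equation}\label{eq:ms}
(X_1\,\#_{T_1=S_2}X_2)\,\#_{S_1\#T_2=S_3+T_3}X_3\;=\;
X_1\,\#_{S_1+T_1=S_2\#T_3}(X_2\,\#_{T_2=S_3}X_3).
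\end{equation}
Here $S+T$ denotes the desingularization of $S\cup T$.

Later work on intersecting hypersurfaces has produced new surgeries: Symington's $3$-fold sum \cite{S}, the smooth pinwheels of Fintushel and Stern \cite{FS}, and the multifold sum of Farajzadeh Tehrani, McLean and Zinger \cite{TMZ2}, which exists in all dimensions and is determined up to deformation. As far as we know, the rule (\ref{eq:ms}) itself has not been extended to higher dimensions or to more summands. We do both, and determine exactly when the extension applies.

We use the simple crossings configurations of \cite{TMZ1}. A {\bf configuration} $X=X_1\cup\dots\cup X_N$ is a union of closed symplectic $2n$-manifolds, not necessarily connected, in which $X_i$ and $X_j$ are identified symplectically along a hypersurface $X_{ij}$, possibly empty. The hypersurfaces in each $X_i$ must meet transversally and positively. Positivity means that every stratum $X_I=\bigcap_{i\in I}X_i$ is symplectic and that its symplectic orientation is its orientation as an intersection. A form on $X$ is a collection of forms on the $X_i$ with equal pull-backs to the $X_{ij}$. Two configurations are {\bf isotopic} if, after a diffeomorphism, they are joined by a path of configurations with forms $\om+d\alpha_s$, where $\alpha_s$ is a $1$-form on $X$. When $N=1$, isotopic configurations are symplectomorphic by Moser's theorem.

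Let $\nu_{ij}$ be the normal bundle of $X_{ij}$ in $X_i$. A {\bf gluing} of $X_i$ to $X_j$ is a trivialization of $\nu_{ij}\otimes\nu_{ji}$, up to homotopy. As we show in \S2, it determines up to isotopy a new configuration in which $X_i$ and $X_j$ are replaced by their symplectic sum. This sum meets $X_k$ in a hypersurface which is $X_{ik}\#X_{jk}$ on one side and $X_{ik}+X_{jk}$ on the other. An {\bf iterated sum} is a sequence of $N-1$ such steps, each joining two consecutive summands. It corresponds to a bracketing of $X_1\#\cdots\#X_N$, with a gluing chosen at each step.

Write $\Oo(V)$ for the complex line bundle with a section vanishing transversally and positively along a hypersurface $V$, and put
$$
Q_i=\bigotimes_{j<i}\Oo(X_{ij})\otimes\bigotimes_{j>i}\Oo(X_{ij})^{-1}\longrightarrow X_i .
$$
A {\bf framing} of $X$ is a complex line bundle $Q\to X$ with isomorphisms $Q_i\cong Q|_{X_i}$, up to homotopy. So a framing exists exactly when the classes $\sum_{j<i}[X_{ij}]-\sum_{j>i}[X_{ij}]\in H^2(X_i;\Z)$ are the restrictions of one class in $H^2(X;\Z)$. Equivalently, a framing is a system of isomorphisms $\tau_{ij}:Q_i\to Q_j$ over $X_{ij}$ with $\tau_{jk}\tau_{ij}=\tau_{ik}$ over $X_{ijk}$. For $i<j$, the existence of $\tau_{ij}$ says that
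\begin{equation}\label{eq:chern}
c_1(\nu_{ij})+c_1(\nu_{ji})=-2\sum_{i<k<j}[X_{ijk}]\quad\text{in }H^2(X_{ij};\Z).
\end{equation}
In particular $\tau_{i,i+1}$ is a gluing. The sum that it defines inherits a framing (\S3), so a framing supplies the gluings for every bracketing.

\begin{theorem}[General associativity]\label{th:main}
Let $X=X_1\cup\dots\cup X_N$ be a framed configuration of any dimension. Then every bracketing of $X_1\#\cdots\#X_N$ is defined, and the resulting manifolds are all symplectomorphic.
\end{theorem}

The idea of the proof is as follows. Near its singular locus we realize $X$ inside a manifold of dimension $2n+2$, where $X_i$ has an equation $x_i=0$. The framing lets us complete $x_i$ to a $2\times2$ matrix $g_i$ of determinant one, with $x_i$ as its upper left entry. The sum of $X_i$ and $X_{i+1}$ is then represented by the matrix $g_{i+1}\,{\rm diag}(\eps^{-1},\eps)\,g_i$, for small $\eps$. Since matrix multiplication is associative, two bracketings differ only in the relative sizes of the $N-1$ small parameters. We show that the manifold stays smooth and symplectic whatever these relative sizes are. The details are in \S3.

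For the converse, note that any iterated sum determines a trivialization $\gamma_{ij}$ of $\nu_{ij}\otimes\nu_{ji}$, up to homotopy, over the part $X_{ij}^\circ$ of $X_{ij}$ that lies in no third summand. It has a winding number $w_{ij}(Z)\in\Z$ about each component $Z$ of each $X_{ijk}$. In \S4 we prove:

\begin{theorem}[Necessity of the framing]\label{th:conv}
For an iterated sum with arbitrary bracketing and gluings, the following are equivalent.
\begin{itemize}
\item[(a)] Its gluings come from a framing of $X$.
\item[(b)] Every bracketing can be carried out with the same $\gamma_{ij}$.
\item[(c)] The bracketings $(\cdots(X_1\#X_2)\#\cdots)\#X_N$ and $X_1\#(\cdots\#(X_{N-1}\#X_N)\cdots)$ can be carried out with the same $\gamma_{ij}$.
\item[(d)] $w_{ij}(Z)=0$ whenever $Z\subset X_{ijk}$ and $k$ is not between $i$ and $j$.
\end{itemize}
\end{theorem}

Thus, as soon as (c) holds, each bracketing has gluings that reproduce the given manifold up to symplectomorphism. (We do not claim that the $\gamma_{ij}$ alone determine the manifold.)

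\begin{cor}\label{co:num}
(i) A $4$-dimensional configuration has a framing if and only if (\ref{eq:chern}) holds.

(ii) In any dimension, suppose that (\ref{eq:chern}) holds rationally and that, for each $i<j$, the components of the hypersurfaces $X_{ijk}$, $k\ne i,j$, are linearly independent in $H^2(X_{ij};\mathbf Q)$. Then every iterated sum comes from a framing. Hence, as the gluings vary, all bracketings produce the same set of symplectic manifolds.
\end{cor}

\begin{proof}
(i) By (\ref{eq:chern}) we can choose the $\tau_{ij}$. The triple points are isolated, and the relation $\tau_{jk}\tau_{ij}=\tau_{ik}$ is achieved by changing $\tau_{ik}$ near each of them.

(ii) The trivialization $\gamma_{ij}$ gives $c_1(\nu_{ij})+c_1(\nu_{ji})=\sum_Z w_{ij}(Z)[Z]$. Comparing coefficients with (\ref{eq:chern}) yields (d).
\end{proof}

If $N=3$ and $X_{123}$ is connected, the independence in (ii) is automatic, since $X_{123}$ has positive symplectic volume. Taking $X_{123}$ to be a point recovers (\ref{eq:ms}). If the surfaces in (\ref{eq:ms}) meet in $m$ points, condition (\ref{eq:chern}) replaces the $-2$ above by $-2m$, and the rule holds for framed gluings. For other gluings it can fail, even topologically.

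\begin{prop}\label{pr:ex}
There is a configuration of three rational surfaces, with connected $X_{ij}$ and two triple points, which satisfies (\ref{eq:chern}) and has the following property. For some gluings $(X_1\#X_2)\#X_3$ has $H^1(\,\cdot\,;\Z_2)\ne0$, while for all gluings $X_1\#(X_2\#X_3)$ has $H^1(\,\cdot\,;\Z_2)=0$.
\end{prop}

\begin{example}
Let $1\le m\le9$. Take $X_1=E(3)$ and $X_2=E(1)$, identified along a fiber, and let $X_3$ be $m$ disjoint copies of $\C P^2$. In each copy identify one line with an exceptional section of $E(1)$ and another line with a section of $E(3)$, using disjoint sections and forms for which the areas match. Then (\ref{eq:chern}) holds. Hence the rational blow-down of $E(4)$ along $m$ sections is symplectomorphic to a sum of $E(3)$ and $\C P^2\#(9-m)\overline{\C P}{}^2$ along tori of squares $-m$ and $m$. The case $m=1$ is \cite[Proposition 1.5]{MS}.
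\end{example}

\begin{remark}
(i) Framed configurations with a point common to all summands exist for every $N$. Start from a projective manifold $M_0$, let $M_i\to M_{i-1}$ be a $\C P^1$-bundle having a section with normal bundle $(L_1\cdots L_{i-1})^{-2}$, and let $L_i$ be the line bundle of that section. The preimages of these sections in $M_N$ are framed by $Q=(L_1\cdots L_N)^{-1}$.

(ii) The multifold sum of \cite{TMZ2} requires $c_1(\nu_{ij})+c_1(\nu_{ji})=-\sum_k[X_{ijk}]$. Under that condition no pairwise sum is possible along an $X_{ij}$ which meets a third summand, so the two constructions apply in different situations.
\end{remark}

\section{The sum in a configuration}

We first show that the sum is a well-defined operation on configurations, and give an equation for it. The equation $xy=t$ for a sum is classical; see \cite[\S2]{IP}. An ambient space for a configuration is built in \cite{TMZ2} under the smoothability hypothesis of that paper, and Lemmas \ref{le:tame} and \ref{le:std} are variants of the straightening arguments of \cite{G,TMZ1}. We give direct proofs, since we need to control the cohomology class of the form throughout.

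\subsection{Envelopes}

Let $\Si=\bigcup X_{ij}$, and write $I(p)=\{i:p\in X_i\}$.

\begin{definition}
An {\bf envelope} of $X$ consists of
\begin{itemize}
\item a $(2n+2)$-manifold $M$ containing an open neighborhood $U$ of $\Si$ in $X$, in which the $X_i\cap U$ are properly embedded submanifolds meeting transversally;
\item a closed $2$-form $\Om$ on $M$ that pulls back to $\om$ on $U$;
\item Hermitian line bundles $L_i\to M$ with sections $x_i$ that vanish transversally, exactly along $X_i\cap U$, such that $dx_i:\nu_{ji}\to L_i$ preserves orientation.
\end{itemize}
\end{definition}

We shrink $M$ around $\Si$ whenever convenient. An {\bf isotopy of envelopes} is a path in which the metrics on the oriented plane bundles $L_i$ vary, and the forms change by $d\alpha_s$, where $\alpha_s$ is a $1$-form on $M\cup X$.

\begin{lemma}\label{le:env}
Every configuration has an envelope, and any envelopes of isotopic configurations are isotopic. An envelope given only near some $X_{ij}$ agrees near $X_{ij}$ with a global one.
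\end{lemma}

\begin{proof}
Compatible forms on a union of coordinate subspaces extend to the whole space, by inclusion--exclusion applied to their pull-backs under the coordinate projections. Working upward in dimension, it follows that a smooth function on a union of strata extends to $X$.

Let $p\in\Si$ and $I=I(p)$. Choose coordinates $w$ on $X_I$ near $p$. For $i\in I$ choose a complex function $z_i$ which is zero on $X_i$ and cuts out $X_I$ transversally in $X_{I-i}$. Extend these functions to $X$. Then $(w,z_j)_{j\ne i}$ are coordinates on $X_i$, so $(w,z)$ identifies $X$ near $p$ with $\{\prod z_i=0\}\subset\R^{2n+2}$.

Embed $X$ in some $\R^a$ by smooth functions, among which are finitely many such coordinate systems covering $\Si$. Near $p$ the other functions extend to $\R^{2n+2}$. So $X$ lies locally in a $(2n+2)$-dimensional graph, whose tangent space at $q\in\Si$ is $T_q=\sum_iT_qX_i$. Cutting off the equations of finitely many of these graphs gives a map $F:\R^a\to\R^l$ which vanishes on $X$ and has $\ker dF_q=T_q$ for all $q\in\Si$. Approximate the bundle ${\rm im}\,dF$ over $\Si$ by a smooth subbundle $E$ of the trivial bundle near $\Si$. The $E$-component of $F$ vanishes transversally along $\Si$, and we let $M$ be its zero set near $\Si$. By positivity, the symplectic orientations of the $\nu_{ji}$ for different $j$ give one coorientation of $X_i$ near $\Si$. This provides $L_i$ and $x_i$.

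Consider the germs along $U$ of forms on $M$ that pull back to zero on each $X_i$. They form a complex of fine sheaves, which is exact because radial contraction preserves coordinate subspaces. Hence
\begin{equation}\label{eq:poin}
\text{a closed form of this kind is, near $U$, the derivative of a form of this kind.}
\end{equation}
Extend $\om$ to a $2$-form $\tilde\om$, write $d\tilde\om=d\beta$ by (\ref{eq:poin}), and set $\Om=\tilde\om-\beta$.

Let $M'$ be a second envelope of $X$. The identity of $X$ extends near $\Si$ to a smooth map $M\to M'$. Since $T_qM=T_q=T_qM'$ for $q\in\Si$, this is a diffeomorphism near $\Si$, and we identify $M'$ with $M$. There is an orientation preserving real isomorphism $L_i\to L_i'$ taking $x_i$ to $x_i'$. Indeed, such isomorphisms exist locally by Hadamard's lemma, their values on $X_i$ are forced, and their possible values at any other point form a convex set. By (\ref{eq:poin}), $\Om'-\Om=d\alpha$ where $\alpha$ pulls back to zero on $U$. Linear interpolation of the metrics and forms is therefore an isotopy. An isotopy of $X$ lifts to any envelope, by extending its $1$-forms to $M$. For the last claim, make the same comparison near $X_{ij}$ only, and cut off $\alpha$ and the change of metrics.
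\end{proof}

\subsection{Tame envelopes}

Call real linear maps $\xi_1,\dots,\xi_k:T\to\C$ {\bf tame} for a $2$-form $\Om$ on $T$ if $\Om$ tames a complex structure for which they are complex linear and linearly independent. We use three properties.
\begin{itemize}
\item[(T1)] Linearly independent complex combinations of tame maps are tame.
\item[(T2)] Tameness is open in $(\Om,\xi)$. Indeed, a nearby system has the form $\xi\circ A$ with $A$ near the identity, and one can conjugate the complex structure by $A$.
\item[(T3)] The maps are tame if $\xi:T\to\C^k$ is onto, its kernel is symplectic, and $\Om$ tames the standard complex structure on $(\ker\xi)^\Om\cong\C^k$.
\end{itemize}
A system of sections is tame if, at every point of $M$, the derivatives of those that vanish there are tame. An envelope is tame if $(x_1,\dots,x_N)$ is. By (T2) it suffices to check this along $\Si$ and then shrink $M$.

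Choose unitary connections on the $L_i$ and put
$$
\theta_i={\rm Im}(\bar x_i\nabla x_i),\qquad \eta_i=\tfrac{\sqrt{-1}}2\,\nabla x_i\wedge\overline{\nabla x_i}.
$$

\begin{lemma}\label{le:tame}
Given an envelope, there is a function $\phi$ on $[0,\infty)$, with small support and equal to a positive constant near $0$, such that
$$
\Om_s=\Om+s\sum_i d\big(\phi(|x_i|^2)\,\theta_i\big),\qquad 0\le s\le1,
$$
is an isotopy to a tame envelope. Moreover, tame envelopes of isotopic configurations are isotopic through tame envelopes.
\end{lemma}

\begin{proof}
Work in a fixed compact neighborhood of $\Si$. The form $\phi(|x_i|^2)\theta_i$ pulls back to zero on $X_i$, and on $X_j$ it is supported near $X_{ij}$, so it extends by zero to $X$. With $h(r)=2r\phi(r)$, its derivative is $h'\eta_i+\frac12hF_i$, where $F_i$ is a fixed curvature form. Given $C,\delta>0$, choose $h$ supported in $[0,\delta]$, equal to $Cr$ near $0$, and such that $0\le h\le\delta$ and $-\delta\le h'\le C$.

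Fix $C$ and take sequences $\delta\to0$, $s\in[0,1]$ and $q\to p$. A subsequence of the forms $\Om_s(q)$ converges to
$$
\Om^c=\Om+\sum_{i\in I(p)}c_i\eta_i,\qquad c_i\ge0.
$$
Let $\emptyset\ne I\subset I(p)$. Since $\eta_i\wedge\eta_i=0$, the Pfaffian of $\Om^c$ on $T_pX_I$ is a linear combination of the monomials $\prod_{i\in K}c_i$, $K\subset I(p)-I$. Each coefficient is positive by the positivity of the configuration, and is bounded below as $p$ ranges over the compact set $X_{I\cup K}$. So every limit is nondegenerate on $T_pX_I$. Hence for small $\delta$ all strata remain symplectic, and $\Om_s$ is an isotopy.

Now let $|I|\ge2$, and use the $dx_i$, $i\in I$, to identify the $\Om^c$-orthogonal complement of $T_pX_I$ with $\C^I$. There $\Om^c=\sigma+\sum_{i\in I}c_i\eta_i$, where $\sigma$ does not involve the $c_i$ with $i\in I$. Each coefficient of $\sigma$ is a quotient of two Pfaffians. The denominator is the one just considered, and the numerator is a combination of the same monomials with bounded coefficients. So $|\sigma|$ is bounded independently of $p$ and $c$, and we take $C$ larger than the bound. If $s=1$ and $I(q)=I$ along the sequence, then $c_i=C$ for $i\in I$, and $(dx_i)_{i\in I}$ is tame for $\Om^c$ by (T3). By (T2), $\Om_1$ is tame along $\Si$ when $\delta$ is small.

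If the envelope was tame to begin with, then every $\Om^c$ tames the same complex structure as $\Om$, so all the $\Om_s$ are tame. The whole argument is uniform in compact families. Applying it to an isotopy from Lemma \ref{le:env} proves the last claim.
\end{proof}

Partition $\{1,\dots,N\}$ into blocks $B$. For each block let $y_B$ be a section of $\bigotimes_{i\in B}L_i$ which is a positive multiple of $\prod_{i\in B}x_i$ outside a compact subset of $M$. Let $Y_B$ be the union of its zero set with the sets $X_i-U$, $i\in B$. If the system $(y_B)$ is tame, then the $Y_B$ form a configuration with tame envelope $M$. We say that the $y_B$ {\bf cut out} this configuration.

\begin{lemma}\label{le:move}
A path of tame systems, with a fixed compact set as above, cuts out isotopic configurations. The envelope may vary at the same time by an isotopy.
\end{lemma}

\begin{proof}
By transversality and a partition of unity, there is a compactly supported vector field $\zeta_s$ with $\partial_sy_B+dy_B(\zeta_s)=0$ on $\{y_B=0\}$ for every $B$. Its flow carries the zero sets along the path. By Cartan's formula it changes $\Om$ by the derivative of a compactly supported $1$-form.
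\end{proof}

\begin{lemma}\label{le:lim}
In a tame envelope, let $f_\eps$, $\eps\in(0,1)^r$, be sections of $\bigotimes_{i\in B}L_i$ which are positive multiples of $\prod_{i\in B}x_i$ outside a fixed compact set. Assume:
\begin{itemize}
\item[$(*)$] For any sequences $\eps\to0$ and $q\to p$ with $f_\eps(q)=0$, suitable complex multiples of $df_\eps(q)$ have a subsequence converging to a nonzero complex combination of the $dx_i(p)$, $i\in B\cap I(p)$.
\end{itemize}
Then the system consisting of $f_\eps$ and the $x_k$, $k\notin B$, is tame for all $\eps$ near $0$. The same holds uniformly in compact families.
\end{lemma}

\begin{proof}
Otherwise tameness fails along sequences $\eps\to0$ and $q\to p$ with $f_\eps(q)=0$. The limit in $(*)$, together with the $dx_k(p)$ for $k\in I(p)-B$, is tame by (T1). This contradicts (T2).
\end{proof}

\subsection{The pairwise sum}

To fix the notation, let $\tau$ be a gluing along $V=X_{12}$, regarded as a unit section of $L_1L_2|_V$. Choose connections for which $\tau$ is parallel. The total space of $\pi:(L_1\oplus L_2)|_V\to V$ carries tautological sections $x_1,x_2$ and, for $C>0$, the form
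\begin{equation}\label{eq:std}
\pi^*\om_V+\tfrac C2\,d(\theta_1+\theta_2).
\end{equation}
We say that $X$ is {\bf standard} along $V$ if near $V$ it is given in this space by $X_1=\{x_1=0\}$, $X_2=\{x_2=0\}$ and $X_k=\pi^{-1}(V\cap X_k)$ for $k\ge3$.

\begin{lemma}\label{le:std}
$X$ is isotopic to a configuration that is standard along $V$.
\end{lemma}

\begin{proof}
In an envelope choose a connection on $TM$ that makes every $X_k$ totally geodesic, and a complement to $TV$ that is tangent to $X_k$ along $V\cap X_k$ for $k\ge3$. Both exist locally and can be patched. The exponential map gives a retraction $\pi$ to $V$ with $X_k=\pi^{-1}(V\cap X_k)$ near $V$. Identify $L_1,L_2$ with their pull-backs from $V$. Then $(\pi,x_1,x_2)$ is a diffeomorphism to the model near $V$, and only the form has to be changed.

Along $V$, the forms
\begin{equation}\label{eq:interp}
(1-\kappa)\Om+\kappa\,\pi^*\om_V+C(\eta_1+\eta_2),\qquad0\le\kappa\le1,
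\end{equation}
are nondegenerate on each $TX_I$ when $C$ is large. Indeed, the leading coefficient in $C$ of the Pfaffian is given by $\om$ on $X_I\cap V$. The isotopy of Lemma \ref{le:tame}, with this $C$ and with $i=1,2$ only, changes the form near $V$ to $\Om+\frac C2d(\theta_1+\theta_2)$. Write $\pi^*\om_V-\Om=d\alpha$ with $|\alpha|=O(\rho)$, where $\rho$ is the distance to $V$. Let $\kappa(\rho)\in[0,1]$ equal $1$ near $0$, have support in $[0,\delta]$, and satisfy $|\rho\kappa'|\le\delta$. Now add $s\,d(\kappa\alpha)$, $0\le s\le1$. As $\delta\to0$, the resulting forms on the support of $\kappa$ approach the family (\ref{eq:interp}). So for small $\delta$ this is an isotopy, and it ends at (\ref{eq:std}).
\end{proof}

Suppose that $X$ is standard along $V$. Let $\chi(|x_1|^2,|x_2|^2)\ge0$ have small support and be positive on $V$. For small $t>0$, replace $X_1\cup X_2$ by
\begin{equation}\label{eq:neck}
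Y=\{x_1x_2=t\chi\tau\}.
\end{equation}
Near $V$, this consists of the points $(r_1e,\,r_2\tau/e)$, where $e$ lies in the unit circle bundle $P$ of $L_1|_V$ and $(r_1,r_2)$ lies on the curve $r_1r_2=t\chi$ in the closed quadrant. The Jacobian of $(r_1r_2-t\chi,\,r_1^2-r_2^2)$ is $-2(r_1^2+r_2^2)(1+O(t))$, so $\mu=\frac C2(r_1^2-r_2^2)$ is a parameter on the curve. Thus this part of $Y$, the {\bf neck}, is the product of $P$ with an interval. Its form is $\om_V+d(\mu\vartheta)$, where $\vartheta$ is the connection form of $P$.

This is the usual symplectic sum, as described in \cite[\S2.1]{MS}. Restricting $P$ to $V\cap X_k$ shows that $Y\cap X_k$ is Gompf's pairwise sum $X_{1k}\#X_{2k}$, while inside $X_k$ equation (\ref{eq:neck}) describes $X_{1k}+X_{2k}$. The same formula shows that the deeper strata are symplectic. Positivity can be checked away from the neck. So $X'=Y\cup X_3\cup\dots\cup X_N$ is a configuration, the {\bf pairwise sum} along $V$.

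\begin{prop}\label{pr:sum}
The isotopy class of $X'$ depends only on that of $X$ and on the gluing. In any tame envelope, let $\tilde\tau$ be a compactly supported section of $L_1L_2$ whose restriction to $V$ is nowhere zero and represents the gluing. Then for all small $t>0$ the system $(x_1x_2-t\tilde\tau,x_3,\dots,x_N)$ is tame and cuts out $X'$, up to isotopy.
\end{prop}

\begin{proof}
At a zero $q$ of $x_1x_2-t\tilde\tau$, the derivative is $x_2\,dx_1+x_1\,dx_2+O(t)$. Let $q\to p$ and divide by $\max(|x_1|,|x_2|)$. This number is at least a constant times $\sqrt t$ if $p\in V$, and is bounded below if $p\notin V$. Hence $(*)$ holds and the system is tame. By Lemmas \ref{le:tame}--\ref{le:lim}, the isotopy class that it cuts out is independent of $t$, of $\tilde\tau$, of the tame envelope, and of isotopies of $X$.

It remains to compare this with (\ref{eq:neck}). If $X$ is standard, the model is an envelope near $V$, with the $L_k$, the $x_k$ for $k\ge3$, and the connections pulled back from $V$. Extend it by Lemma \ref{le:env}. On a small neighborhood of $V$, the isotopy of Lemma \ref{le:tame} changes only $\om_V$ and $C$ in (\ref{eq:std}). We may take $\chi$ supported there, since interpolating between two choices of $\chi$ gives an isotopy, as in the proof of Lemma \ref{le:move}. Then $X'$ is a configuration for every $\Om_s$, and for $s=1$ the envelope is tame.
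\end{proof}

\section{Proof of the associative law}

Fix a tame envelope. Then $Q_i=L_1\cdots L_{i-1}L_{i+1}^{-1}\cdots L_N^{-1}$ makes sense on all of $M$. Given a line bundle $Q\to M$, put
$$
E_i=(L_1\cdots L_i)\oplus(Q\,L_{i+1}\cdots L_N),\qquad0\le i\le N.
$$
These bundles all have the same determinant.

\begin{definition}
A {\bf presentation} consists of a bundle $Q$ and maps
$$
g_i=\begin{pmatrix}x_i&v_i\\u_i&w_i\end{pmatrix}:E_{i-1}\to E_i,\qquad\det g_i=1,
$$
such that at each point outside some compact set at most one $g_i$ is not diagonal.
\end{definition}

The entry $u_i$ is a section of $QQ_i^{-1}$, and $u_iv_i=-1$ on $X_i$. Hence a presentation defines the framing $\tau_{ij}=u_i/u_j$.

\begin{lemma}\label{le:pres}
After shrinking $M$, every framing has a presentation, and any two presentations of it are homotopic.
\end{lemma}

\begin{proof}
Extend $Q$ to a smooth Hermitian bundle on $M$. The framing gives nowhere zero sections $u_i$ of $QQ_i^{-1}$ over $X_i\cap U$, which we may take to be smooth. Extend them to $M$ so that their supports are disjoint outside a compact neighborhood of $\Si$, and set
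\begin{equation}\label{eq:col}
(v_i,w_i)=\frac{(-\bar u_i,\ \bar x_i)}{|x_i|^2+|u_i|^2}.
\end{equation}
In any presentation the second columns can be moved linearly to (\ref{eq:col}), and then each $u_i$ can be cut off close to $X_i$. Given two presentations of one framing, we can identify the two bundles $Q$ near $U$ so that the restrictions of the $u_i$ to $X_i$ are homotopic through nowhere zero sections. The extensions of a given restriction with support in a given neighborhood form a convex set. This yields the homotopy.
\end{proof}

Let $D_\eps={\rm diag}(\eps^{-1},\eps)$, acting on $E_b$. The first column of $g_{b+1}D_\eps g_b$ has entries
\begin{equation}\label{eq:prod}
y=\eps^{-1}x_{b+1}x_b+\eps\,v_{b+1}u_b,\qquad u=\eps^{-1}u_{b+1}x_b+\eps\,w_{b+1}u_b.
\end{equation}
The section $-v_{b+1}u_b$ has compact support and equals $\tau_{b,b+1}$ on $X_{b,b+1}$. By Proposition \ref{pr:sum} with $t=\eps^2$, the maps
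\begin{equation}\label{eq:new}
g_1,\ \dots,\ g_{b-1},\ g_{b+1}D_\eps g_b,\ g_{b+2},\ \dots,\ g_N
\end{equation}
form, for small $\eps$, a presentation on the pairwise sum with gluing $\tau_{b,b+1}$. We call the framing that they define the {\bf induced framing}. It does not depend on the choices, by Lemmas \ref{le:tame} and \ref{le:pres}.

Away from the neck the induced framing is the original one. Indeed, on $Y=\{y=0\}$ we can apply $g_{b+1}^{-1}$ to the column $(0,u)$, which gives $\eps^{-1}x_b=-v_{b+1}u$ and $\eps u_b=x_{b+1}u$. Therefore
\begin{equation}\label{eq:ends}
u=\eps\,u_b/x_{b+1}\ \text{ on }Y\cap X_b,\qquad u=\eps^{-1}u_{b+1}x_b\ \text{ on }Y\cap X_{b+1}.
\end{equation}

Now for $\eps=(\eps_1,\dots,\eps_{N-1})$ let $f_\eps$ be the upper left entry of
$$
G=g_ND_{\eps_{N-1}}g_{N-1}\cdots g_2D_{\eps_1}g_1 .
$$
The point of the next result is that no relation among the $\eps_i$ is assumed.

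\begin{prop}\label{pr:key}
There is $\eps_0>0$ such that $f_\eps$ is tame for all $\eps\in(0,\eps_0)^{N-1}$.
\end{prop}

\begin{proof}
Where at most one $g_i$ is not diagonal, $f_\eps=\prod\eps_i^{-1}\prod x_i$. So by Lemma \ref{le:lim} it suffices to check $(*)$. Let $\eps\to0$ and $q\to p$ with $f_\eps(q)=0$. Trivialize $Q$ and the $L_i$ near $p$, so that the $g_i$ take values in $SL_2(\C)$. At $q$ define column vectors
$$
a_1=(1,0),\qquad b_i=g_ia_i,\qquad a_{i+1}=D_{\eps_i}b_i .
$$
Then $b_N=Ga_1=(0,\lambda)$ for some $\lambda\ne0$. Let $H_i\in SL_2(\C)$ be the product of the factors of $G$ to the left of $g_i$. We have $Ga_1=H_ib_i$ for each $i$, and $dG\,a_1=\sum_iH_i\,dg_i\,a_i$. Hence
\begin{equation}\label{eq:wr}
-\lambda\,df_\eps=\det(Ga_1,\ dG\,a_1)=\sum_{i=1}^N\det(b_i,\ dg_i\,a_i).
\end{equation}

Put $m=\max_i|a_i|$. After passing to a subsequence, $a_i/m\to\alpha_i$ and $b_i/m\to\beta_i=g_i(p)\alpha_i$, where not all the $\alpha_i$ vanish. The second entry of $a_1$ is zero, and that of $a_{i+1}$ is $\eps_i$ times that of $b_i$. Therefore $\alpha_i=(s_i,0)$ for some $s_i\in\C$. Likewise the first entry of $b_N$ is zero, and that of $b_i$ is $\eps_i$ times that of $a_{i+1}$. So the first entry of
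$$
\beta_i=\big(x_i(p)s_i,\ u_i(p)s_i\big)
$$
vanishes, and $s_i=0$ unless $i\in I(p)$. Dividing (\ref{eq:wr}) by $-m^2$ gives
$$
\frac{\lambda}{m^2}\,df_\eps(q)\ \longrightarrow\ \sum_{i\in I(p)}u_i(p)\,s_i^2\,dx_i(p).
$$
This combination is nonzero, because $u_i(p)\ne0$ for $i\in I(p)$ and some $s_i\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
After an isotopy, $X$ has a tame envelope and a presentation. Fix these, and let $\eps_0$ be as in Proposition \ref{pr:key}. A bracketing closes the $N-1$ gaps between consecutive summands in some order. Carry out each step by (\ref{eq:new}). At the gap between $b$ and $b+1$ choose $\eps_b<\eps_0$, as small as the earlier choices require. At the end there is a single matrix, and whatever the bracketing it is the product $G$. So each iterated sum is cut out by $f_\eps$ for some $\eps\in(0,\eps_0)^{N-1}$.

This cube is connected. By Proposition \ref{pr:key} and Lemma \ref{le:move} the iterated sums are all isotopic, and by Moser's theorem they are symplectomorphic.
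\end{proof}

\begin{remark}
When $u_i=1$, $v_i=-1$ and $w_i=0$, the $g_i$ are the transfer matrices of a three-term recurrence and $f_\eps$ is a continuant. For example, if $N=3$ then $\eps_1\eps_2f_\eps=x_1x_2x_3-\eps_1^2x_3-\eps_2^2x_1$. In that setting (\ref{eq:wr}) is the classical Wronskian identity behind the Christoffel--Darboux formula.
\end{remark}

\section{Winding and unwinding}

We begin by defining $\gamma_{ij}$ precisely. As a smooth operation, a pairwise sum takes place in an arbitrarily small neighborhood of its hypersurface. So a given compact subset of $X_{ij}^\circ$ survives, with its two normal bundles, until the step that joins $X_i$ to $X_j$. We restrict the gluing of that step to it. Since $X_{ij}^\circ$ deformation retracts to a compact subset, this defines $\gamma_{ij}$ up to homotopy. Given a component $Z$ of $X_{ijk}$, take a small disc $\Delta\subset X_{ij}$ that crosses $Z$ once, transversally and positively, and meets no fourth summand. Then $w_{ij}(Z)$ is the degree of $\gamma_{ij}$ on $\partial\Delta$, relative to a trivialization over $\Delta$.

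\begin{lemma}\label{le:gamma}
For any iterated sum defined by a framing, and $i<j$, the trivialization $\gamma_{ij}$ of $L_iL_j$ is homotopic to $\tau_{ij}\prod_{i<k<j}x_k^{-2}$.
\end{lemma}

\begin{proof}
Use induction on $N$. Let the first step join $X_b$ and $X_{b+1}$. For $(i,j)=(b,b+1)$ there is nothing to prove. Otherwise we must check that the expression $(u_i/u_j)\prod x_k^{-2}$ is unchanged by this step, away from the neck and up to positive factors. There $y$ is a positive multiple of $x_bx_{b+1}$, which settles the case $i,j\notin\{b,b+1\}$. It also shows that the normal bundles $L_b$ of $X_b$ and $L_{b+1}$ of $X_{b+1}$ are identified with the normal bundle $L_bL_{b+1}$ of $Y$ by multiplication by $x_{b+1}$ and by $x_b$ respectively. The cases $i=b$, $i=b+1$, $j=b$ and $j=b+1$ now follow from (\ref{eq:ends}), since up to positive factors
$$
u=(u_bx_{b+1}^{-2})\,x_{b+1},\quad u=u_{b+1}\,x_b,\quad
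u^{-1}=u_b^{-1}\,x_{b+1},\quad u^{-1}=(u_{b+1}^{-1}x_b^{-2})\,x_b .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Lemma \ref{le:gamma} shows that (a) implies (b), and (b) trivially implies (c).

Assume (c), and suppose that $k$ is not between $i$ and $j$. In one of the two bracketings of (c), $X_i$ is joined to $X_j$ before $X_k$ is joined to either. The disc $\Delta$ survives until that step and then lies in the hypersurface of the sum. So $\gamma_{ij}$ extends over $\Delta$, which is (d).

We prove that (d) implies (a) by induction on $N$, the case $N=2$ being trivial. Let the first step be the sum along $V=X_{b,b+1}$ with gluing $\tau$, and let it produce $X'$, with new summand $Y$. The remaining steps are an iterated sum of $X'$. They satisfy (d), since winding numbers can be computed away from the neck. So they come from a framing $\tau'$ of $X'$, and we must show that $\tau'$ is induced by a framing of $X$ with $\tau_{b,b+1}=\tau$.

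Use a tame envelope that is standard along $V$, as in the proof of Proposition \ref{pr:sum}. Let $R$ be the union of the $X_k$ with $k\ne b,b+1$. The $\tau'_{kl}$ assemble the bundles $Q_k$ into a bundle $Q\to R$, with isomorphisms $u_k:Q_k\to Q$. The rest of $\tau'$ is a nowhere zero section $u$ of $QQ_{b+1}^{-1}L_b$ over $Y\cap R$. Fix a tubular neighborhood $\mathcal N$ of $V$ containing the support of $\chi$, and identify $Q$ over $\mathcal N\cap R$ with its pull-back from $V\cap R$.

The set $Y\cap R\cap\mathcal N$ is the product of $P|_{V\cap R}$ with an interval. On it, with $e\in P$ as in \S2.3, the quotient $u/e$ is a section of $\pi^*(QQ_{b+1}^{-1})$. We claim that it has degree zero on every circle of $P$. It suffices to check this over points of $V\cap X_k$ that lie in no fourth summand. By Lemma \ref{le:gamma} for $X'$,
$$
\gamma_{b+1,k}\simeq\frac{u}{x_bu_k}\prod_{b+1<l<k}x_l^{-2}\quad(k>b+1),\qquad
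\gamma_{kb}\simeq\frac{u_k}{u\,x_{b+1}}\prod_{k<l<b}x_l^{-2}\quad(k<b).
$$
At the two ends of the neck, $x_b$ and $x_{b+1}$ are positive multiples of $e$ and $\tau/e$ respectively. So the degree in question is, up to sign, a winding number that vanishes by (d).

Averaging $\log(u/e)$ over the circles in the middle of the neck and exponentiating, we get a nowhere zero section $s$ of $QQ_{b+1}^{-1}$ over $V\cap R$. The function $u/(se)$ has a continuous logarithm, namely the one with mean zero on those circles. So after a homotopy we may assume that $u=se$ in $\mathcal N$. Up to positive factors, define sections over $X_b\cap R$ and $X_{b+1}\cap R$ by
$$
u_b=\begin{cases}\tau s&\text{in }\mathcal N,\\ u\,x_{b+1}&\text{elsewhere},\end{cases}
\qquad\qquad
u_{b+1}=\begin{cases}s&\text{in }\mathcal N,\\ u/x_b&\text{elsewhere}.\end{cases}
$$
The formulas match on $\partial\mathcal N$, and $u_b/u_{b+1}=\tau$ on $V\cap R$. Hence $\tau_{b,b+1}=\tau$, together with $\tau_{ij}=u_i/u_j$ for all other pairs, is a framing of $X$.

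To compute the framing that it induces, extend $s$ over $V$ using the framing, and extend $Q$ over $\mathcal N$ as a pull-back. Take a presentation of the form (\ref{eq:col}) such that in $\mathcal N$ the entries $u_b$ and $u_{b+1}$ are $\tau s$ and $s$ times nonnegative cutoff functions of $|x_b|^2$ and $|x_{b+1}|^2$ respectively. Then $y=0$ in (\ref{eq:prod}) is an equation of the form (\ref{eq:neck}), and on the neck both terms of the second entry are nonnegative multiples of $se$. Outside $\mathcal N$ that entry is a positive multiple of the given $u$, by (\ref{eq:ends}). So the induced framing is $\tau'$.
\end{proof}

With two triple points, the winding numbers can be nonzero and still cancel in (\ref{eq:chern}). This is what makes the following example possible.

\begin{proof}[Proof of Proposition \ref{pr:ex}]
We use the notation of (\ref{eq:ms}).
\begin{itemize}
\item $X_1$ is $\C P^1\times\C P^1$ blown up at one point. $S_1$ is a smooth curve of bidegree $(2,2)$ missing that point, and $T_1$ is the proper transform of a ruling through it, transverse to $S_1$.
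\item $X_2=\C P^2$, with a line $S_2$ and a transverse conic $T_2$.
\item For $X_3$, take a plane curve of degree $7$ and genus $1$ with $14$ nodes (a generic projection of an elliptic normal curve) and a generic line. Blow up the nodes and five of the seven intersection points. $S_3$ and $T_3$ are the proper transforms of the line and the curve.
\end{itemize}
Each $S_i$ meets $T_i$ in two points. The curves $T_3,S_1$ are tori, the others are spheres, and
$$
(T_1^2,S_2^2)=(-1,1),\qquad(T_2^2,S_3^2)=(4,-4),\qquad(T_3^2,S_1^2)=(-12,8).
$$
So (\ref{eq:chern}) holds.

Give the line in $X_2$ area $1$. Give $X_3$ a K\"ahler form with small exceptional curves for which $S_3$ has area $2$. Then $T_3$ has area $4a$ for some $a>1$. On $X_1$ take a K\"ahler form for which both rulings have area $a$ and the exceptional curve has area $a-1$. Now $T_i$ and $S_{i+1}$ have equal areas. We identify them by symplectomorphisms that respect a labeling of the two intersection points.

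Suppose that $A$ and $B$ are summed along a connected surface, that $H^1(A;\Z_2)=H^1(B;\Z_2)=0$, and that some sphere in $A$ meets the surface once transversally. Then a class in $H^1(A\#B;\Z_2)$ vanishes on the meridian. Its restrictions to the two halves therefore extend to $A$ and $B$, and so vanish. Since the neck is connected, the class is zero. An exceptional curve of $X_3$ meets $S_3$ once, and the exceptional curve of $X_1$ meets $S_1+T_1$ once. Applying the observation twice gives $H^1(X_1\#(X_2\#X_3);\Z_2)=0$ for all gluings.

For the other bracketing, note that the classes of $S_1$, of $T_2$ and of $S_3+T_3$ are all divisible by $2$. (The last is $8$ times the line minus twice the sum of the $19$ exceptional classes.) Hence there are mod $2$ cohomology classes $c_1,c_2,c_3$ of degree one on $X_1-S_1$, $X_2-T_2$ and $X_3-(S_3+T_3)$ which are nonzero on the meridians. Both $c_1$ and $c_2$ restrict to the nonzero class of the annulus $X_{12}^\circ$, so they agree on the circle bundle over it. By Mayer--Vietoris they come from a class $c$ on the complement of $F=S_1\#T_2$ in $X_1\#X_2$.

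Choose any gluing along $F$. On the normal circle bundle of $F$, the difference $c-c_3$ vanishes on the fiber, so it is pulled back from $H^1(F;\Z_2)$. Changing the gluing by a map $F\to S^1$ adds the mod $2$ class of that map to the difference, and every class in $H^1(F;\Z_2)$ arises in this way. For a suitable gluing the difference is therefore zero. Then $c$ and $c_3$ come from a nonzero class in $H^1((X_1\#X_2)\#X_3;\Z_2)$.
\end{proof}

\end{document}
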